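\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,tabularx}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\dist}{\operatorname{d}}
\newcommand{\fr}{\operatorname{frac}}
\newcommand{\cut}{\operatorname{cut}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Tour}{\textnormal{$\delta$-\textsc{Tour}}}
\newcommand{\Clique}{\textnormal{\textsc{Clique}}}
\newcommand{\Hyper}{\textnormal{\textsc{Hyperclique}}}
\newcommand{\TC}{\textnormal{\textsc{ThresholdCycle}}}

\title{Shortest $\delta$-Tours for Large Covering Range:\\
A Linear Lower Bound, a Faster Algorithm,\\ and an Approximation Scheme}
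\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the continuous model of graphs, every edge is a unit interval, and \Tour{} asks for a shortest closed walk that passes within distance $\delta$ of all points. Frei, Ghazy, Hartmann, H\"orsch, and Marx studied this problem on $n$-vertex graphs with the parameter $k=\lceil n/\delta\rceil$. They solved it in time $f(k)n^{24k+O(1)}$ and excluded an exponent of $o(k/\log k)$ under the Exponential-Time Hypothesis. We improve both bounds, without using that hypothesis.
\begin{enumerate}[(1)]
\item The optimal exponent is $\Theta(k)$, unless cliques of size $h$ can be detected with exponent $o(h)$. In fact, it is $o(k)$ if and only if this is possible in $q$-uniform hypergraphs for every fixed $q$.
\item The problem can be solved in time $f(k)n^{3k/8+o(k)}$. A combinatorial algorithm with a constant below $1/4$ in place of $3/8$ would yield one that beats exhaustive search for cliques by a polynomial factor.
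\item A $(1+\eps)$-approximation can be found in time $f(k)\eps^{-k}n^{O(1)}$. We characterize the best possible exponent of $1/\eps$ when the exponent of $n$ is $o(k)$.
\end{enumerate}
We also show that the problem lies in W[1], and hence is W[1]-complete.
\end{abstract}

\section{Introduction}

We work in the continuous graph model of Dearing and Francis~\cite{DF74}. A graph $G$ is viewed as a metric space $P(G)$ in which each edge is an interval of length one. A tour is a closed walk in this space, and it may turn around inside an edge. It is a \emph{$\delta$-tour} if no point of $P(G)$ is farther than $\delta$ from it. The problem \Tour{} of finding a shortest $\delta$-tour was introduced by Frei, Ghazy, Hartmann, H\"orsch, and Marx~\cite{PartI}. It generalizes the Chinese Postman problem ($\delta=0$) and, up to the treatment of leaves, graphic TSP ($\delta=1/2$).

In a second article~\cite{PartII}, the same authors prove that \Tour{} is APX-hard for every fixed $\delta>0$ and classify its complexity when parameterized by the tour length. Their third main result concerns covering ranges comparable to the number $n$ of vertices. From now on, $\delta$ is part of the input and $k=\lceil n/\delta\rceil$.

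\begin{theorem}[\textbf{Known Bounds}~{\cite[Theorems 1.7 and 1.8]{PartII}}]\label{thm:known}
\Tour{} can be solved in time $f(k)n^{O(k)}$ and is \textup{W[1]}-hard for the parameter $k$. Under the Exponential-Time Hypothesis (ETH), there is an $\alpha>0$ such that, for every sufficiently large $k$, it cannot be solved in time $O(n^{\alpha k/\log k})$.
\end{theorem}

The analysis in~\cite{PartII} gives the exponent $24k+O(1)$, so the two bounds differ by a factor of order $\log k$. Furthermore, refutations of ETH have recently been announced~\cite{Cla26,Ope26}, which would leave the lower bound without its premise. They are not known to give an $f(h)N^{o(h)}$-time algorithm for $h$-\Clique{} on $N$-vertex graphs~\cite{Chu26}, so \Clique{} is a natural replacement. However, the reduction in~\cite{PartII} starts from constraint satisfaction on cubic graphs, and the standard encoding of $h$-\Clique{} in that form has $\Theta(h^2)$ constraints. This route only excludes exponents $o(\sqrt k)$.

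\subparagraph{Our Results.}
Let $\tau(k)$ be the optimal exponent of $n$ for deciding \Tour{} with parameter value $k$. Let $\gamma_q(h)$ be the optimal exponent of $N$ for detecting a clique of size $h$ in a $q$-uniform hypergraph on $N$ vertices. We put
\[
\gamma_q=\lim_{h\to\infty}\gamma_q(h)/h\qquad\text{and}\qquad\gamma=\sup_{q\ge2}\gamma_q\in[0,1];
\]
see Section~\ref{sec:prel} for the details. Our first theorem removes the factor $\log k$ and identifies the exact assumption needed to do so.

\begin{theorem}[\textbf{Linear Exponent}]\label{thm:linear}
For all $q\ge2$ and $k\ge2q+2$,
\[
\frac1q\,\gamma_q\bigl(\lfloor k/2\rfloor-1\bigr)\;\le\;\tau(k)\;\le\;\frac{k}{q+1}+3\gamma_q(k).
\]
Consequently, $\tau(k)=\Theta(k)$ if $\gamma>0$, and $\tau(k)=o(k)$ if $\gamma=0$. Moreover, an $f(k)n^{o(k)}$-time algorithm for \Tour{} yields an $f'(h)N^{o(h)}$-time algorithm for $h$-\Clique.
\end{theorem}

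ETH implies $\gamma_2>0$ by the standard reduction~\cite{CHKX06}. Theorem~\ref{thm:linear} thus has both a weaker assumption and a stronger conclusion than the lower bound in Theorem~\ref{thm:known}. We next turn to the leading constant of the exponent, which we lower from $24$ to $3/8$.

\begin{theorem}[\textbf{Faster Algorithm}]\label{thm:alg}
A shortest $\delta$-tour can be computed in time $f(k)\,n^{3k/8+O(k^{2/3})}$.
\end{theorem}

The algorithm is combinatorial, in the usual informal sense of avoiding fast matrix multiplication and related algebraic methods. So is the reduction behind Theorem~\ref{thm:linear}, which turns a running time of $f(k)n^{\alpha k}$ into one of $f'(h)N^{4\alpha h+O(1)}$ for $h$-\Clique. Under the hypothesis that combinatorial algorithms for $h$-\Clique{} need time $N^{h-o(1)}$, the best combinatorial constant therefore lies between $1/4$ and $3/8$. We were not able to determine its value.

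For approximation, we can characterize the leading constant exactly.

\begin{theorem}[\textbf{Approximation Scheme}]\label{thm:approx}
Given $0<\eps\le1$, a $\delta$-tour of length at most $1+\eps$ times the optimum can be computed in time $f(k)\eps^{-k}n^{O(1)}$. Further, let $\alpha\ge0$, and consider such schemes with running time $O(\eps^{-\alpha k}n^{\eta k})$ for fixed $k$.
\begin{enumerate}[(a)]
\item If $\alpha>\gamma$, then for every $\eta>0$ and every sufficiently large $k$, such a scheme exists.
\item If $\alpha<\gamma$, then for some $\eta>0$ and every sufficiently large $k$, no such scheme exists.
\end{enumerate}
\end{theorem}

The scheme does not relax the covering range. It was recently shown that $\gamma_q<1$ for each $q$~\cite{ALPPW26,Fis26}, but the saving depends on $q$, and we know of no bound better than $\gamma\le1$. If $\gamma=1$, then the factor $\eps^{-k}$ is optimal up to lower-order terms in the exponent.

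Finally, we complement the W[1]-hardness in Theorem~\ref{thm:known}.

\begin{theorem}[\textbf{Completeness}]\label{thm:wone}
The decision version of \Tour{} is \textup{W[1]}-complete for the parameter $k$.
\end{theorem}

Section~\ref{sec:prel} fixes the notation, and Section~\ref{sec:overview} outlines the proofs and the earlier ideas they use. Section~\ref{sec:param} treats exact computation, and Section~\ref{sec:approx} treats approximation.

\section{Formal Definitions and Preliminaries}\label{sec:prel}

\subparagraph{General Definitions.}
We write $[n]=\{1,\dots,n\}$, $\fr(t)=t-\lfloor t\rfloor$, and $x_J$ for the restriction of a vector $x$ to the coordinates in $J$. Input graphs are simple, unweighted, and connected, and have at least one edge. Algorithms are deterministic. The numbers $\delta$ and $\eps$ and the length bound $K$ are rational, and we suppress factors polynomial in their encoding lengths.

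The notation $O(\cdot)$ hides factors that are computable functions of $k$, and of the constants $q,h,g$ where these occur. \emph{Inside an exponent}, it hides only absolute constants.

\subparagraph{Problem Related Definitions.}
For an edge $uv$ and $\mu\in[0,1]$, let $p(u,v,\mu)$ be the point of $uv$ at distance $\mu$ from $u$. These points form $P(G)$, with the shortest-path metric $\dist$. The closed ball of radius $\rho$ around $s$ is $B(s,\rho)$; it is empty if $\rho<0$.

A \emph{tour} $T$ is a nonempty finite cyclic sequence of points, its \emph{stopping points}, in which consecutive points lie on a common edge. It passes through the edge segments between them, and its length $\ell(T)$ is the sum of the lengths of these segments. It is a \emph{$\delta$-tour} if $\dist(p,T)\le\delta$ for every $p\in P(G)$. The decision version of \Tour{} asks whether there is a $\delta$-tour of length at most $K$. We define $\tau(k)$ as the infimum of all $\alpha\ge1$ such that the instances with $\lceil n/\delta\rceil=k$ can be decided in time $O(n^\alpha)$.

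We use the partite form of clique detection in hypergraphs, which is equivalent to the usual form up to a factor $h$ in the number of vertices. Let $h\ge q\ge2$. An instance of $(q,h)$-\Hyper{} consists of a set $F_I\subseteq[N]^I$ of \emph{forbidden tuples} for every $q$-element set $I\subseteq[h]$. A solution is a vector $y\in[N]^h$ with $y_I\notin F_I$ for all $I$. The case $q=2$ is $h$-\Clique. We define $\gamma_q(h)$ as the infimum of all $\alpha\ge q$ such that this problem can be decided in time $O(N^\alpha)$.

Grouping variables as in~\cite{NP85} gives $\gamma_q(h')\le\lceil h'/h\rceil\gamma_q(h)$ for $h'\ge h$. Hence the limit $\gamma_q$ exists, and
\begin{equation}\label{eq:inf}
\gamma_q\cdot h\;\le\;\gamma_q(h)\;\le\;h\qquad\text{for all }h\ge q.
\end{equation}

\subparagraph{Structural Results.}
Let $W$ be the set of all points $p(u,v,\mu)$ with $uv\in E(G)$ and
$\mu\in\{0,\fr(\delta),\fr(\delta+\frac12),\fr(2\delta)\}$.
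Then $V(G)\subseteq W$ and $|W|=O(n^2)$.

\begin{lemma}[Discretization~\cite{PartI}; see also~{\cite[Section 2]{PartII}}]\label{lem:discrete}
Some shortest $\delta$-tour has all its stopping points in $W$. Moreover, a shortest $\delta$-tour can be computed in time bounded by a computable function of $n$.
\end{lemma}

The distance from a fixed vertex is a concave function along every edge. Therefore, the distance from a vertex to a tour is attained at a stopping point.

If $\delta\ge n$, then every vertex is a $\delta$-tour. If $\delta<6(k+1)$, then $n<6k(k+1)$, and Lemma~\ref{lem:discrete} solves the problem. All our algorithms therefore assume that $6(k+1)\le\delta<n$.

\section{Overview of Results}\label{sec:overview}

\subparagraph{Reduction to $k$ Distances.}
After guessing the rough location of the tour, we find $k$ vertices that separate it from all points whose coverage is in doubt. Coverage then depends only on the vector $x$ of distances from these \emph{terminals} to the tour. It is expressed by $O(n)$ clauses of the form $x_1\le c_1\lor\dots\lor x_k\le c_k$. In geometric terms, $x$ has to avoid a union of orthants. Rounding the $k$ distances gives the approximation scheme.

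\subparagraph{Exact Algorithms.}
We partition the space of vectors into boxes, following the method of Overmars and Yap~\cite{OY91} for Klee's measure problem. With $O(n^{k/(q+1)})$ boxes, every clause depends on at most $q$ coordinates inside each box, which leads to \Hyper.

For Theorem~\ref{thm:alg}, we also use two ideas from Chan's algorithms for orthants~\cite{Chan13,Chan21}. Clauses depending on three or more coordinates disappear quickly as the boxes shrink, and clauses depending on two make one coordinate a monotone function of the other. Our objective function links all coordinates in a cycle, so such pairs cannot be optimized independently. We show that choosing values for all pairs costs only about the square root of the number of combinations. We then form the pairs while the partition is being refined, and analyze the refinement with this square root as the measure.

\subparagraph{Hardness.}
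A tour in a subdivided star selects values by how far it enters each leg. The far ends of the legs are joined to grids, and a pendant vertex on a grid stays uncovered precisely when a forbidden tuple is selected. Encoding a value by complementary distances is used in~\cite{PartII} and, for $(k,r)$-center in edge-weighted graphs, by Katsikarelis, Lampis, and Paschos~\cite{KLP19}. Using one obstacle per forbidden tuple also appears in Chan's reduction from \Clique{} to Klee's measure problem~\cite{Chan10}. The gain over~\cite{PartII} comes from spending paths of length about $\delta$ only on the variables, and none on the constraints.

\section{Parameterized Complexity}\label{sec:param}

\subsection{Reduction to \texorpdfstring{$k$}{k} Distances}

Put $\sigma=\delta/(3k+3)$, so that $\sigma\ge2$. A \emph{frame} consists of a set $Z$ of at most $12k(k+1)$ vertices, a sequence $s_1,\dots,s_k$ of vertices called \emph{terminals}, and an edge set $E'\subseteq E(G)$.

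\begin{lemma}\label{lem:frames}
In time $O(n^3)$, we can compute $O(1)$ frames such that a tour $T$ is a $\delta$-tour if and only if, for one of these frames,
\begin{enumerate}[(i)]
\item $\dist(z,T)\le\sigma$ for all $z\in Z$, and
\item the balls $B(s_i,\delta-\dist(s_i,T))$, $i\in[k]$, cover all edges in $E'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y$ be an inclusion-wise maximal set of vertices with pairwise distances greater than $\sigma-1$. Every point is within distance $\sigma$ of $Y$. The balls of radius $(\sigma-1)/2$ around the members of $Y$ are disjoint. As $G$ is connected and $2\le\sigma<n$, each of them contains at least $\sigma/4$ vertices. Hence $|Y|\le4n/\sigma\le12k(k+1)$.

We build one frame for each nonempty $Z\subseteq Y$. The number of integers in $(\sigma,\delta-\sigma]$ exceeds $\delta-3\sigma=k\delta/(k+1)\ge n/(k+1)$. So for one such integer $j$, at most $k$ vertices have distance exactly $j$ from $Z$. We take them as terminals and add arbitrary vertices until there are $k$. Let $E'$ consist of the edges whose ends both have distance at least $j$ from $Z$.

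Suppose that (i) and (ii) hold. By (ii) and the triangle inequality, $T$ covers the edges in $E'$. Every point of another edge is within distance $j\le\delta-\sigma$ of $Z$, and so is covered by (i).

Conversely, let $T$ be a $\delta$-tour and take $Z=\{z\in Y:\dist(z,T)\le\sigma\}$. Then (i) holds, and every point of $T$ has distance at most $\sigma<j$ from $Z$. A point $p$ on an edge of $E'$ has distance at least $j$ from $Z$. By continuity, a shortest path from $p$ to $T$ contains a point at distance exactly $j$ from $Z$. Only vertices have integer distance from $Z$, so this point is a terminal $s_i$. Thus $\dist(p,s_i)+\dist(s_i,T)=\dist(p,T)\le\delta$, which proves (ii).
\end{proof}

We now pass to a discrete problem. A \emph{clause} is a vector $c\in\{0,\dots,D\}^k$. It is \emph{satisfied} by $x\in[D]^k$ if $x_i\le c_i$ for some $i$. Given a set $\C$ of clauses, we call $x$ \emph{feasible} if it satisfies all of them. Decreasing coordinates preserves feasibility.

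\medskip\noindent
\begin{tabularx}{\textwidth}{lX}
\hline
\multicolumn{2}{l}{\textbf{Optimization Problem} \TC}\\
\hline
\textbf{Instance}&A finite set $W$, a set $\C$ of clauses, and, for each $i\in[k]$, costs $w_i\colon W^2\to\mathbb Q_{\ge0}$ and labels $\lambda_i\colon W\to[D]\cup\{\infty\}$.\\
\textbf{Solution}&A feasible $x\in[D]^k$ and $p_1,\dots,p_k\in W$ with $\lambda_i(p_i)\le x_i$ for all $i$.\\
\textbf{Goal}&Minimize $\sum_{i=1}^k w_i(p_i,p_{i+1})$, where $p_{k+1}=p_1$.\\
\hline
\end{tabularx}
\medskip

We will repeatedly partition $[k]$ into intervals, called \emph{arcs}, and prescribe the point $p_i$ for the first index $i$ of every arc. We call these points \emph{anchors}. Given the anchors and $x$, the other points can be optimized separately in each arc $A$ by a shortest-path computation. The resulting \emph{arc cost} $\min\sum_{i\in A}w_i(p_i,p_{i+1})$ depends only on the anchors and on $x_A$. It is infinite if the label conditions in $A$ cannot be met. In particular, a best solution with a given vector $x$ can be found in polynomial time.

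The next lemma serves both the exact and the approximate algorithms. A \emph{scale} consists of a tolerance $\theta\ge0$ and, for every vertex $v$, numbers $0\le\xi_v(1)\le\dots\le\xi_v(D)$. It \emph{fits} a tour $T$ if for every vertex $v$ there is an $x\in[D]$ with
$\xi_v(x)\le\dist(v,T)\le\xi_v(x)+\theta$.

\begin{lemma}\label{lem:reduction}
Consider a scale in which, for every $v$, the numbers $\xi_v(x)$ have at most $\nu$ different fractional parts. There are $O(1)$ instances of \TC, each with the set $W$ of Section~\ref{sec:prel} and with $O(\nu n)$ clauses, such that the following hold.
\begin{enumerate}[(a)]
\item A solution of cost $C$ yields, in polynomial time, a $\delta$-tour of length at most $C+2k\theta$.
\item If the scale fits a $\delta$-tour $T$ with stopping points in $W$, then one instance has a solution of cost at most $\ell(T)$.
\item All sums of at most $k$ costs lie in an explicitly given set $\Sigma$ of $O(n)$ numbers.
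\end{enumerate}
Costs and labels can be computed in time $O(n^6+n^2D)$, and the clauses in time $O(\nu n^2D)$. Feasibility of a vector can also be tested in time $O(n^2)$ without listing the clauses.
\end{lemma}

\begin{proof}
We create an instance for each frame of Lemma~\ref{lem:frames} and each cyclic order of its $k$ terminals and the members of $Z$, treated as $k+|Z|$ distinct items. Renumber the terminals according to this order. If $z_1,\dots,z_t$ are the items between $s_i$ and $s_{i+1}$, let $w_i(p,p')$ be the minimum of
\[
\dist(p,u_1)+\dist(u_1,u_2)+\dots+\dist(u_t,p')
\]
over all $u_1,\dots,u_t\in W$ with $\dist(u_j,z_j)\le\sigma$. For $t=0$ this is $\dist(p,p')$. These values take $O(|W|^3)$ time to compute. Let $\lambda_i(p)$ be the least $x$ with $\dist(s_i,p)\le\xi_{s_i}(x)+\theta$, or $\infty$ if there is none.

We want $x$ to be feasible exactly if the balls $B(s_i,\delta-\xi_{s_i}(x_i))$ cover $E'$. This condition can be checked directly, edge by edge. To express it by clauses, note that membership of $p(u,v,\mu)$ in a ball of radius $\rho$ around a vertex can change, for $0<\mu<1$, only at $\mu=\fr(\rho)$ and $\mu=1-\fr(\rho)$. The possible radii thus divide $(0,1)$ into $O(\nu)$ open intervals. The balls are closed, so they cover an edge if and only if they cover the midpoints of these intervals.

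Each such midpoint $p$ on an edge of $E'$ gives a clause $c$, where $c_i$ is the number of $x\in[D]$ with $\xi_{s_i}(x)\le\delta-\dist(s_i,p)$. For $p=p(u,v,\mu)$, this clause is determined by $u$, by $\mu$, and by the vector $(\dist(s_i,v)-\dist(s_i,u))_i\in\{-1,0,1\}^k$. Hence there are $O(\nu n)$ distinct clauses.

For (a), connect the points $p_i$ and the intermediate points $u_j$ by shortest paths. At each $p_i$, insert a detour that moves a distance of $\min\{\theta,\dist(p_i,s_i)\}$ towards $s_i$ and returns. The resulting tour $T$ has length at most $C+2k\theta$ and satisfies $\dist(s_i,T)\le\xi_{s_i}(x_i)$. It meets both conditions of Lemma~\ref{lem:frames}.

For (b), take a frame for which $T$ meets these conditions. Choose a nearest stopping point of $T$ for every item, and order the items as these points appear along $T$. Let $p_i$ be the point chosen for $s_i$, and let $x_i$ witness the fit at $s_i$. Then $\lambda_i(p_i)\le x_i$, the vector $x$ is feasible by (ii), and the cost is at most $\ell(T)$ by (i).

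For (c), every distance between points of $W$ is at most $n+1$ and has one of $O(1)$ fractional parts. The sums in question consist of at most $k(|Z|+1)$ such distances.
\end{proof}

The distances between vertices and points of $W$ are less than $n$ and have at most seven fractional parts. Let every $\xi_v$ list all of these distances, and put $\theta=0$. This scale fits every tour with stopping points in $W$. With Lemma~\ref{lem:discrete}, we obtain the following.

\begin{corollary}\label{cor:exact}
In time $O(n^6)$, we can construct $O(1)$ instances of \TC{} with $D,|\C|,|\Sigma|=O(n)$ and $|W|=O(n^2)$ whose smallest optimum is the length of a shortest $\delta$-tour. Such a tour can be recovered from a corresponding solution.
\end{corollary}

\subsection{XP Algorithm with Exponent \texorpdfstring{$3k/8$}{3k/8}}

Fix an instance of \TC{} and let $m=\max\{2,D,|\C|\}$. Increasing $x$ relaxes the label conditions. It therefore suffices to consider \emph{maximal} vectors, that is, feasible vectors in which no coordinate can be increased without losing feasibility or leaving $[D]$.

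A \emph{box} is a product $Q=Q_1\times\dots\times Q_k$ of nonempty intervals of $[D]$. A clause $c$ \emph{cuts} coordinate $i$ of $Q$ if $\min Q_i\le c_i<\max Q_i$. Otherwise, the truth value of $x_i\le c_i$ is constant on $Q$. Shrinking a box creates no new cuts. For a set $\F$ of clauses and $J\subseteq[k]$, let $\F_J(Q)$ be the set of clauses in $\F$ that cut all coordinates in $J$.

\begin{lemma}\label{lem:split}
Given $Q$, $\F$, a coordinate $i$, and an integer $r\ge1$, we can partition $Q_i$ into at most $2^kr$ intervals such that each resulting box $Q'$ satisfies $|\F_J(Q')|\le|\F_J(Q)|/r$ for all $J\ni i$.
\end{lemma}

\begin{proof}
For each $J\ni i$ with $t=|\F_J(Q)|>0$, sort $\F_J(Q)$ by the $i$th entry. Select the clauses in positions $\lceil ut/r\rceil$ for $u\in[r-1]$. For each selected clause $c$, separate $Q_i$ between $c_i$ and $c_i+1$. The members of $\F_J(Q)$ that cut a given piece are consecutive in the sorted order, and none of them is selected. So there are at most $t/r$ of them.
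\end{proof}

We call this operation an \emph{$r$-split} of $i$ for $\F$. Applying it to all coordinates in turn, with $\F=\C$ and $r=\lfloor m^{1/(q+1)}\rfloor+1$, gives $|\C_J(Q)|<1$ whenever $|J|=q+1$. This yields the following version of the Overmars--Yap partition~\cite{OY91}, which we need in later sections.

\begin{corollary}\label{cor:boxes}
The set $[D]^k$ can be partitioned into $O(m^{k/(q+1)})$ boxes, in time $O(m^2)$ per box, such that in each box every clause cuts at most $q$ coordinates.
\end{corollary}

A \emph{paired set} is a nonempty set $X\subseteq[D]^k$ given as follows. Some coordinates are arranged in disjoint pairs, and each pair has a list of at most $m$ allowed value pairs. Every other coordinate has one allowed value. The set $X$ consists of all combinations. The next lemma is the main step towards Theorem~\ref{thm:alg}.

\begin{lemma}\label{lem:cover}
In time $O(m^{3k/8+O(1)})$, we can compute a family $\mathcal X$ of paired sets that contain only feasible vectors, together contain all maximal vectors, and satisfy
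\[
\sum_{X\in\mathcal X}\sqrt{|X|}=O(m^{3k/8+1}).
\]
\end{lemma}

\begin{proof}
Let $x$ be maximal and $x_i<D$. Increasing $x_i$ by one violates some clause $c$. Then $c_i=x_i$ and $c_j<x_j$ for all $j\ne i$. We call $c$ a \emph{blocker} of $i$ at $x$.

For a box $Q$, a coordinate $i$, and $J\subseteq[k]\setminus\{i\}$, define
\begin{multline*}
\varphi_{i,J}(x_J)=\min\Bigl(\{\max Q_i\}\cup\bigl\{c_i:\ c\in\C,\ c_j<x_j\text{ for all }j\in J,\\
c_j<\min Q_j\text{ for all }j\notin J\cup\{i\}\bigr\}\Bigr).
\end{multline*}
This function is nonincreasing in each argument. It always refers to the current box.

\begin{claim}\label{cl:phi}
Let $x\in Q$ be maximal. If $x_i=\max Q_i$, or if some blocker of $i$ at $x$ cuts only coordinates in $J\cup\{i\}$, then $x_i=\varphi_{i,J}(x_J)$.
\end{claim}

\begin{proof}
The vector $x$ can satisfy the clauses in the minimum only in coordinate $i$, so $x_i\le\varphi_{i,J}(x_J)\le\max Q_i$. This settles the first case. In the second case, the blocker $c$ has $c_j<x_j\le\max Q_j$ for $j\ne i$, and hence $c_j<\min Q_j$ whenever it does not cut $j$. Thus $c_i=x_i$ occurs in the minimum.
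\end{proof}

\noindent\emph{States.}
We describe a branching procedure. A \emph{state} has a box $Q$ and declares each coordinate \emph{free}, \emph{fixed}, or \emph{bound}.
\begin{itemize}
\item A free coordinate $j$ has a set $A_j$ of candidate values.
\item A fixed coordinate has a one-element interval, so no clause cuts it.
\item The bound coordinates are partitioned into \emph{groups}. A group $S$ has a list $L_S\subseteq\prod_{i\in S}Q_i$ and two distinguished coordinates $j,i$, its \emph{pair}. The vectors in $L_S$ have distinct $j$th entries, and their $i$th entry is a nonincreasing function of their $j$th entry.
\end{itemize}
The \emph{blocks} of the state are the pairs and the singletons of all other free or bound coordinates. A clause cuts a block if it cuts one of its coordinates. The state \emph{contains} $x$ if $x\in Q$ and $x_S\in L_S$ for all groups $S$.

After every operation, we delete the list vectors that lie outside the box, and we discard the state if an interval or a list is empty. The \emph{weight} of a state is $\prod_S\sqrt{|L_S|}$, which is at least~$1$.

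\medskip\noindent\emph{Operations.}
A \emph{move} is specified by a free coordinate $i$ and a set $J$ that is empty or is a block other than $\{i\}$. There are three kinds.
\begin{description}
\item[Fix.] If $J=\emptyset$, intersect $Q_i$ with $\{\varphi_{i,\emptyset}\}$ and declare $i$ fixed.
\item[Pair.] If $J=\{j\}$ with $j$ free, create the group $\{j,i\}$ with the list $\{(v,\varphi_{i,J}(v)):v\in A_j\}$.
\item[Attach.] If $J$ lies in a group $S$, add $i$ to $S$ and extend each $y\in L_S$ by $y_i=\varphi_{i,J}(y_J)$.
\end{description}
To \emph{$r$-split a block}, we apply Lemma~\ref{lem:split} to each of its coordinates and branch over the resulting boxes. For a pair, both partitions are computed from the same box.

\medskip\noindent\emph{The procedure.}
Let $r=\lceil m^{1/(4k)}\rceil$ and $R=r^k$, so that $m\le R^4=O(m)$. We start with $Q=[D]^k$, all coordinates free, and $A_j=[D]$. In each round $t=0,\dots,k$, we do the following.
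\begin{enumerate}
\item Branch over all sequences of moves, including the empty one.
\item Let $\Hc$ be the set of clauses that cut at least three blocks. For each free $j$, set $A_j=\{c_j:c\in\Hc\}$.
\item If $t<k$, then $r$-split all blocks for $\C$, one after another.
\end{enumerate}
After round $k$, we keep the last set $\Hc$ and finish with three more steps.
\begin{enumerate}
\setcounter{enumi}{3}
\item One after another, $2R$-split all blocks of bound coordinates for $\C$. In each of their coordinates $i$, also separate $c_i$ from $c_i+1$ for every $c\in\Hc$.
\item One after another, $\lceil\sqrt{|\Hc|+1}\,\rceil$-split all free coordinates for $\Hc$. Then apply Fix to each of them.
\item Output the paired set described after the next claim.
\end{enumerate}

\begin{claim}\label{cl:count}
In round $t$, we have $|\Hc|=O(R^4/r^{3t})$. After the splits of Step~5, every clause of $\Hc$ cuts at most one coordinate. At the end of Step~5, every clause of $\C$ cuts at most one block.
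\end{claim}

\begin{proof}
Let $J$ consist of coordinates from distinct blocks at Step~2 of round $t$. They were in distinct blocks in all earlier rounds as well. By Lemma~\ref{lem:split}, $|\C_J(Q)|\le R^4/r^{t|J|}$. Taking $|J|=3$ gives the first statement.

After Step~4, no clause of $\Hc$ cuts a bound coordinate. After the splits of Step~5, the number of clauses of $\Hc$ cutting two given free coordinates is at most $|\Hc|/(|\Hc|+1)<1$. This gives the second statement.

Finally, two bound coordinates from distinct blocks are both cut by at most $R^2$ clauses before Step~4, and by at most $R^2/(2R)^2<1$ clauses afterwards. All other coordinates end up fixed.
\end{proof}

At Step~6, the feasible vectors in $Q$ therefore form a Cartesian product, with one factor for each block and one value for each fixed coordinate. We discard the state if this product is empty. For a singleton block, we allow only the largest value of its factor. For the pair of a group $S$, we allow those projections of vectors in $L_S$ that lie in the factor of the pair. We output the resulting set $X$ if it is nonempty.

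All vectors of $X$ are feasible, and $\sqrt{|X|}$ is at most the weight of the state. Every maximal vector contained in the state belongs to $X$, since maximality forces the largest value in each singleton block.

\begin{claim}
Every maximal vector $x$ is contained in a state that reaches Step~6.
\end{claim}

\begin{proof}
At every split, we follow the box containing $x$. In Step~1, we make moves satisfying $x_i=\varphi_{i,J}(x_J)$ for as long as there are any. Such moves keep $x$ in the state, provided that $x_j\in A_j$ for every free $j$. This condition holds initially.

When no such move remains, Claim~\ref{cl:phi} shows that every free $i$ has $x_i<\max Q_i$ and that each of its blockers cuts at least two blocks other than $\{i\}$. A blocker also cuts $i$ itself, because $c_i=x_i<\max Q_i$. It therefore belongs to $\Hc$, and $x_i\in A_i$ holds again after Step~2.

In particular, every coordinate $i$ that is free in Step~5 has a blocker in $\Hc$. When we apply Fix to $i$, either $x_i=\max Q_i$, or this blocker cuts $i$ and, by Claim~\ref{cl:count}, nothing else. In both cases $\varphi_{i,\emptyset}=x_i$ by Claim~\ref{cl:phi}.
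\end{proof}

\noindent\emph{Total weight.}
Every move reduces the number of free coordinates. Hence there are $O(1)$ \emph{schedules}, that is, ways to prescribe the moves of all rounds. Fix one schedule. We bound the factor by which each operation can increase the total weight of the states following it.

Dividing the interval of a free coordinate into $O(s)$ pieces costs a factor $O(s)$. Now suppose that each interval of a block in a group $S$ is divided into $O(s)$ pieces. Only $O(s)$ of the new states have a nonempty list. For a pair, this holds because the list, sorted by one coordinate, runs monotonically through the pieces of both. The new lists partition $L_S$, and the other lists do not change. By the Cauchy--Schwarz inequality, the factor is $O(\sqrt s)$.

Fix and Attach do not increase the weight. By Claim~\ref{cl:count}, Pair costs a factor $\sqrt{|A_j|}=O(r^{2k-3(t-1)/2})$ in round $t$; this bound also holds for $t=0$. In Steps~4 and~5 we have $|\Hc|=O(R)$, so each block costs a factor $O(\sqrt R)=O(r^{k/2})$.

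We charge the exponents of $r$ to the coordinates concerned.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{ll}
\hline
a coordinate fixed in round $t$&$t\le k$\\
a coordinate attached in round $t$&$t+\frac{k-t}2+\frac k2\le\frac{3k}2$\\
a coordinate free until Step~5&$k+\frac k2=\frac{3k}2$\\
two coordinates paired in round $t$&$2t+\bigl(2k-\frac{3(t-1)}2\bigr)+\frac{k-t}2+\frac k2=3k+\frac32$\\
\hline
\end{tabular}
\end{center}
This is at most $3k/2+3/4$ per coordinate. At every stage, the total weight is therefore
\[
O\bigl(r^{3k^2/2+3k/4}\bigr)=O\bigl(m^{3k/8+3/16}\bigr).
\]
Weights are at least $1$, so this also bounds the number of states. Processing a state takes time $O(m^{O(1)})$, and the lemma follows.
\end{proof}

To optimize over a paired set, we need an elementary cutwidth estimate. In a graph with nonnegative edge weights, let $\cut(U)$ be the weight of the edges leaving the vertex set $U$, and let $\vol(U)$ be the sum of the weighted degrees in $U$.

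\begin{lemma}\label{lem:order}
Consider such a graph with $a$ vertices, total edge weight $\omega$, and weighted degrees at most $b$. Its vertices can be ordered so that every prefix $U$ satisfies $\cut(U)\le\omega/2+2b\sqrt a$.
\end{lemma}

\begin{proof}
Merge parallel edges, put $\beta=b\sqrt a$, and choose a vertex set $A$ uniformly at random. Distinct edges are cut pairwise independently. So $\cut(A)$ has mean $\omega/2$ and variance at most $b\omega/4\le\beta^2/8$, while $\vol(A)$ has mean $\omega$ and variance at most $\beta^2/4$. Hence, for some $A$, both quantities are within $\beta$ of their means.

Let $U$ be a nonempty subset of $A$ or of its complement. Then $\vol(U)\le\omega+\beta$, and
\[
\sum_{u\in U}\bigl(\cut(U\setminus\{u\})-\cut(U)\bigr)=\vol(U)-2\cut(U).
\]
If $\cut(U)\ge(\omega+\beta)/2$, then some vertex can be removed without increasing the cut. Otherwise, removing any vertex leaves a cut of at most $(\omega+\beta)/2+b\le\omega/2+2\beta$. We can thus empty both $A$ and its complement, one vertex at a time, within the claimed bound. List $A$ in reverse order of removal, followed by its complement in order of removal.
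\end{proof}

\begin{lemma}\label{lem:dp}
Given a paired set $X$ of feasible vectors, a best solution with $x\in X$ can be found in time $O\bigl(\sqrt{|X|}\cdot(m|W|)^{O(k^{2/3})}\bigr)$.
\end{lemma}

\begin{proof}
Partition $[k]$ into $a=\lceil k^{2/3}\rceil$ arcs of size at most $b=\lceil k^{1/3}\rceil$, and try all $|W|^a$ choices of anchors. It remains to minimize the sum of the arc costs.

Form a graph on the arcs. A pair with $s$ allowed value pairs whose coordinates lie in different arcs gives an edge of weight $\log_m s\le1$ between them. The weighted degrees are at most $b$, and the total weight is at most $\log_m|X|$. Find an order as in Lemma~\ref{lem:order} by trying all orders.

We process the arcs in this order by dynamic programming. For a prefix and an assignment to the pairs leaving it, we store the least total cost of the arcs in the prefix. A table has at most $\sqrt{|X|}\,m^{2b\sqrt a}$ entries. To add an arc, we extend each entry in at most $m^b$ ways to the pairs meeting that arc and evaluate its cost. We then minimize over the pairs that no longer leave the prefix. Since $a$ and $b\sqrt a$ are at most an absolute constant times $k^{2/3}$, the time bound follows.
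\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
For each instance of Corollary~\ref{cor:exact}, compute the family of Lemma~\ref{lem:cover} and apply Lemma~\ref{lem:dp} to its members. The best solution found gives a shortest $\delta$-tour. As $m=O(n)$ and $|W|=O(n^2)$, the total time is $f(k)n^{3k/8+O(k^{2/3})}$.
\end{proof}

\subsection{Hardness from Hypercliques}

The following construction has a parameter $g$. Theorem~\ref{thm:linear} uses $g=2$, and Theorem~\ref{thm:approx} uses large $g$.

\begin{lemma}\label{lem:hard}
Let $h\ge q\ge2$, $g\ge2$, and $k\ge gh+2$. Given an instance of $(q,h)$-\Hyper{} with domain $[N]$, we can construct, in time $O(N^q)$, positive integers $\delta$ and $K=O(N^{1/(g-1)})$ and a graph $G$ with $n=k\delta=O(N^q)$ vertices such that
\begin{enumerate}[(i)]
\item if the instance has a solution, then $G$ has a $\delta$-tour of length $K$, and
\item if $G$ has a $\delta$-tour of length less than $K+2$, then the instance has a solution.
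\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Delta_M$ be the graph on $\{z\in\mathbb Z_{\ge0}^g:\sum_jz_j=M\}$ in which two vectors are adjacent if one arises from the other by moving one unit between two coordinates. For $g=2$, this is a path. Choose the least $M\ge1$ with $|\Delta_M|\ge N$, so that $M=O(N^{1/(g-1)})$. We enlarge the domain to $\Delta_M$ and forbid all tuples that contain a new value. Put $K=2hM$ and $L=hM+1$.

Create a terminal $s_{ij}$ for every $i\in[h]$ and $j\in[g]$. For $I\subseteq[h]$ and $F\subseteq\Delta_{M'}^I$, the gadget $\Gamma(I,M',F)$ consists of
\begin{itemize}
\item a new copy of the Cartesian product graph $\Delta_{M'}^I$, called its \emph{grid},
\item for all $i\in I$, $j\in[g]$, and grid vertices $z$ with $z_{ij}=0$, a new path of length $L$ from $z$ to $s_{ij}$, called a \emph{connector}, and
\item a pendant vertex adjacent to $z$ for every $z\in F$.
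\end{itemize}
Within the gadget, a shortest path from a grid vertex $z$ to $s_{ij}$ that avoids the other terminals has length exactly $L+z_{ij}$. Indeed, a grid edge changes $z_{ij}$ by at most one, and a positive $z_{ij}$ can always be decreased.

Let $H$ be the union of the gadgets $\Gamma(\{i\},M-1,\Delta_{M-1})$ for $i\in[h]$ and $\Gamma(I,M,F_I)$ for all $q$-element sets $I\subseteq[h]$. The gadgets share only terminals. Each grid has $O(M^{(g-1)q})$ vertices and edges, and $O(M^{(g-1)q-1})$ of its vertices have a zero entry. Hence $H$ has size $O(N^q)$.

Put $\delta=|V(H)|+2L$. Add a vertex $o$ and join it to every terminal by a new path of length $\delta-L$, called a \emph{leg}. Attach a further path of length $\delta$, the \emph{tail}, to $o$. The graph now has at most $(gh+2)\delta$ vertices. We obtain $G$ by attaching leaves to $o$ until there are exactly $k\delta$.

For (i), let $y\in\Delta_M^h$ be a solution. The tour $T$ starts at $o$ and, for all $i$ and $j$, walks a distance of $y_{ij}$ towards $s_{ij}$ and back. Its length is $K$. The tail, the leaves at $o$, the legs, and the connectors lie within distance $\delta$ of $o$. A grid vertex $z$ of a gadget with index set $I$ satisfies
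\[
\dist(z,T)\le\delta+\min_{i\in I,\ j\in[g]}(z_{ij}-y_{ij}).
\]
We have $\sum_jz_{ij}\le M=\sum_jy_{ij}$ for each $i\in I$, so the right-hand side is at most $\delta-1$ unless $z=y_I$. A grid vertex equal to $y_I$ exists only in the gadgets $\Gamma(I,M,F_I)$, and it has no pendant vertex because $y_I\notin F_I$. Thus every grid edge and every pendant edge of a gadget has an end within distance $\delta-1$ of $T$. So $T$ is a $\delta$-tour.

For (ii), let $T$ be a $\delta$-tour with $\ell(T)<K+2=2L$. To cover the end of the tail, $T$ must meet the tail. Grid vertices have distance at least $\delta$ from $o$, so $T$ cannot lie in the tail and avoid $o$. Hence $T$ passes through $o$, and it stays at distance less than $L$ from $o$. The legs are longer than $L$. So $T$ meets the leg of $s_{ij}$ in an initial segment of some length $t_{ij}$, and $\sum_{i,j}t_{ij}<L$. With $y_{ij}=\lfloor t_{ij}\rfloor$, we get $\sum_{i,j}y_{ij}\le hM$.

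Let $z$ be a grid vertex with a pendant vertex, in a gadget with index set $I$. Consider a shortest path from the pendant vertex to $T$. It runs in $H$ to some terminal $s_{ij}$ and then along the leg for a distance of $\delta-L-t_{ij}>\delta-2L$. Distinct terminals have distance at least $2L$ in $H$, and the path has length at most $\delta$. So it contains no other terminal. Consequently $i\in I$, and the length of the path is at least $\delta+1+z_{ij}-t_{ij}$. We conclude that
\begin{equation}\label{eq:pendant}
z_{ij}<y_{ij}\qquad\text{for some }i\in I\text{ and }j\in[g].
\end{equation}
If $\sum_jy_{ij}\le M-1$ for some $i$, then a grid vertex of $\Gamma(\{i\},M-1,\Delta_{M-1})$ dominates $(y_{i1},\dots,y_{ig})$ in every coordinate, contrary to~\eqref{eq:pendant}. Therefore $\sum_jy_{ij}=M$ for all $i$, that is, $y\in\Delta_M^h$. Now~\eqref{eq:pendant} shows that $y_I\notin F_I$ for every $q$-element set $I$.
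\end{proof}

\subsection{Reduction to Hypercliques and Membership in W[1]}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Lemma~\ref{lem:hard} with $g=2$ and $h=\lfloor k/2\rfloor-1$ gives $\gamma_q(h)\le q\tau(k)$. With $q=2$ and $k=2h+2$, it also gives the statement about \Clique.

For the upper bound, take an instance of Corollary~\ref{cor:exact} and one of the $O(n^{k/(q+1)})$ boxes $Q$ of Corollary~\ref{cor:boxes}. Decreasing coordinates preserves feasibility, so we may restrict attention to solutions with $x_i=\lambda_i(p_i)$. We test whether there is such a solution with $x\in Q$ and cost at most $K$.

Introduce $k$ variables $(p_i,u_i)\in W\times\Sigma$, where $u_i$ records a partial cost. The domain has size $O(n^3)$. We require $\lambda_i(p_i)\in Q_i$ for all $i$, as well as
\[
u_1=0,\qquad u_{i+1}=u_i+w_i(p_i,p_{i+1})\quad(i<k),\qquad u_k+w_k(p_k,p_1)\le K.
\]
We also require that $(\lambda_i(p_i))_i$ satisfies all clauses. Inside $Q$, each clause depends on at most $q$ variables, so this is an instance of $(q,k)$-\Hyper. We can tabulate the forbidden $q$-tuples of labels in time $O(n^{q+1})$, and then write down the instance in time $O(n^{3q})$. Since $3\gamma_q(k)\ge3q\ge6$, solving these instances dominates the preprocessing. Hence $\tau(k)\le k/(q+1)+3\gamma_q(k)$.

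If $\gamma>0$, then $\gamma_q>0$ for some $q$, and the two bounds together with~\eqref{eq:inf} give $\tau(k)=\Theta(k)$. If $\gamma=0$, then $\limsup_k\tau(k)/k\le1/(q+1)$ for every $q$.
\end{proof}

For Theorem~\ref{thm:wone}, we use a characterization by Chen, Flum, and Grohe~\cite{CFG05}. A problem is in W[1] if it is decided by a nondeterministic RAM whose running time, register addresses, and register contents are bounded by $f(k)$ times a polynomial in the input size, and which guesses numbers only during its last $f(k)$ steps. Here $f$ is computable.

\begin{proof}[Proof of Theorem~\ref{thm:wone}]
Hardness is part of Theorem~\ref{thm:known}. For membership, construct the instances of Corollary~\ref{cor:exact}. Represent the elements of $\Sigma$ by indices, and tabulate the costs, the labels, addition on $\Sigma$, and comparison with $K$. The machine then guesses an instance and a solution. It remains to test the feasibility of $x$ in $O(1)$ steps, for which we precompute a standard range-searching structure.

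Write the numbers $0,\dots,D$ with $k$ digits in base $b=\lceil(m+1)^{1/k}\rceil$. Let $\Pi(u)$ be the set of strings obtained from a nonempty prefix of $u$ by increasing its last digit. Then $|\Pi(u)|\le kb$, and $v>u$ holds if and only if a prefix of $v$ belongs to $\Pi(u)$. Store all tuples of $\bigcup_{c\in\C}\Pi(c_1)\times\dots\times\Pi(c_k)$ in a trie of depth $k$ whose nodes are arrays. There are at most $m(kb)^k=O(m^2)$ such tuples. A vector $x$ is infeasible exactly if one of its $k^k$ tuples of prefixes is stored. With a table of prefixes, this takes $O(1)$ steps to check.
\end{proof}

\section{Approximation Results}\label{sec:approx}

We prove the three statements of Theorem~\ref{thm:approx} in turn.

\subsection{The Approximation Scheme}

Let $D=\lceil k/\eps\rceil+1$. For each of the $O(n^4)$ pairs $p,p'\in W$, define a scale by
\[
\theta=\frac{\dist(p,p')}{D-1},\qquad\xi_v(x)=\max\{0,\ \dist(v,p)-(D-x)\theta\}.
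\]

\begin{lemma}\label{lem:round}
Let $T$ be a tour with stopping points in $W$. One of these scales fits $T$ and satisfies $2k\theta\le\eps\ell(T)$.
\end{lemma}

\begin{proof}
Let $p$ be any stopping point of $T$, and let $p'$ be a stopping point farthest from $p$. Then $2\dist(p,p')\le\ell(T)$, which gives the bound on $\theta$. For every vertex $v$,
\[
\xi_v(1)=\max\{0,\dist(v,p)-\dist(p,p')\}\le\dist(v,T)\le\dist(v,p)=\xi_v(D).
\]
Consecutive values of $\xi_v$ differ by at most $\theta$, so the scale fits $T$.
\end{proof}

Apply Lemma~\ref{lem:reduction} to every scale, solve all resulting instances optimally, and return the shortest tour obtained. By Lemmas~\ref{lem:discrete}, \ref{lem:reduction}, and~\ref{lem:round}, it is a $\delta$-tour of length at most $1+\eps$ times the optimum. To solve an instance, try all $D^k=O(\eps^{-k})$ vectors, test their feasibility, and compute their best cost. The total time is $f(k)\eps^{-k}n^{O(1)}$, which proves the first statement of Theorem~\ref{thm:approx}.

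\subsection{The Optimal Dependence on \texorpdfstring{$\eps$}{epsilon}}

\begin{proof}[Proof of Theorem~\ref{thm:approx}(a)]
We solve the same instances faster. They have $m=O(nD)$, since $\nu\le D$. Fix $\alpha'$ with $\gamma<\alpha'<\alpha$. Choose $q\ge2$ with $1/(q+1)<\min\{\eta,\alpha-\alpha'\}$, and then $h\ge q$ with $\gamma_q(h)<\alpha'h$. Neither number depends on $k$.

Partition $[k]$ into $h$ arcs of size at most $\lceil k/h\rceil$. Enumerate a box $Q$ from Corollary~\ref{cor:boxes}, the anchors, and a budget from $\Sigma$ for each arc. There are $O((nD)^{k/(q+1)}n^{3h})$ choices. For each choice, we look for a feasible $x\in Q$ whose arc costs respect the budgets, and we keep the cheapest solution found. Finite arc costs lie in $\Sigma$, so this solution is optimal.

Treat the restriction of $x$ to an arc as one variable, with domain size at most $N=D^{\lceil k/h\rceil}$. The box and the budgets give unary constraints, and each clause depends on at most $q$ variables. This is an instance of $(q,h)$-\Hyper. It can be built in time $O(N^q(nD)^{O(1)})$ and decided in time $O(N^{\alpha'h})$, where $q<\alpha'h$. Repeatedly halving the domains finds a solution with $O(\log N)$ decisions. The total time is
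\[
O\bigl(D^{(\alpha'+1/(q+1))k+O(h)}\;n^{k/(q+1)+O(h)}\bigr),
\]
which is $O(\eps^{-\alpha k}n^{\eta k})$ for all sufficiently large $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}(b)]
Choose $q$ with $\gamma_q>\alpha$, and then $g\ge2$ and $\eta>0$ with
\[
\frac{\alpha g}{g-1}+\eta qg<\gamma_q.
\]
Let $k$ be large and put $h=\lfloor(k-2)/g\rfloor$. Suppose that a scheme with running time $O(\eps^{-\alpha k}n^{\eta k})$ exists for this $k$. Run it on the graph of Lemma~\ref{lem:hard} with $\eps=1/K$. It returns a tour of length at most $K+1$ if and only if the \Hyper{} instance has a solution. Since $K=O(N^{1/(g-1)})$ and $n=O(N^q)$, we obtain
\[
\gamma_q(h)\le\max\Bigl\{q,\ \frac{\alpha k}{g-1}+\eta qk\Bigr\}.
\]
As $k/h$ tends to $g$, the right-hand side is less than $\gamma_q\cdot h$ for all sufficiently large $k$. This contradicts~\eqref{eq:inf}.
\end{proof}

\begin{thebibliography}{99}

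\bibitem{ALPPW26}
J.~Alman, B.~Li, N.~Pant, K.~Pratt, and R.~Williams.
Finding hypercliques faster than brute force.
arXiv:2611.05082, 2026.

\bibitem{Chan10}
T.~M. Chan.
A (slightly) faster algorithm for Klee's measure problem.
\emph{Computational Geometry}, 43(3):243--250, 2010.

\bibitem{Chan13}
T.~M. Chan.
Klee's measure problem made easy.
In \emph{FOCS}, pages 410--419, 2013.

\bibitem{Chan21}
T.~M. Chan.
Faster algorithms for largest empty rectangles and boxes.
In \emph{SoCG}, 2021.

\bibitem{CHKX06}
J.~Chen, X.~Huang, I.~A. Kanj, and G.~Xia.
Strong computational lower bounds via parameterized complexity.
\emph{Journal of Computer and System Sciences}, 72(8):1346--1367, 2006.

\bibitem{CFG05}
Y.~Chen, J.~Flum, and M.~Grohe.
Machine-based methods in parameterized complexity theory.
\emph{Theoretical Computer Science}, 339:167--199, 2005.

\bibitem{Chu26}
N.~Chukhin.
Exhaustive search is hard to beat in constant depth for Hyperclique and Orthogonal Vectors.
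arXiv:2611.06231, 2026.

\bibitem{Cla26}
Claude (Anthropic).
A $2^{o(n)}$ time algorithm for 3-SAT.
Preprint, hexagon:2610.00577, 2026.

\bibitem{DF74}
P.~M. Dearing and R.~L. Francis.
A minimax location problem on a network.
\emph{Transportation Science}, 8(4):333--343, 1974.

\bibitem{Fis26}
N.~Fischer.
The Hyperclique Hypothesis is false.
arXiv:2611.03880, 2026.

\bibitem{PartI}
F.~Frei, A.~Ghazy, T.~A. Hartmann, F.~H\"orsch, and D.~Marx.
From Chinese Postman to Salesman and Beyond I: Approximating shortest tours $\delta$-covering all points on all edges.
arXiv:2410.10613, 2024.

\bibitem{PartII}
F.~Frei, A.~Ghazy, T.~A. Hartmann, F.~H\"orsch, and D.~Marx.
From Chinese Postman to Salesman and Beyond II: Inapproximability and parameterized complexity.
arXiv:2502.18541, 2025.

\bibitem{KLP19}
I.~Katsikarelis, M.~Lampis, and V.~Th. Paschos.
Structural parameters, tight bounds, and approximation for $(k,r)$-center.
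\emph{Discrete Applied Mathematics}, 264:90--117, 2019. arXiv:1704.08868.

\bibitem{NP85}
J.~Ne\v{s}et\v{r}il and S.~Poljak.
On the complexity of the subgraph problem.
\emph{Commentationes Mathematicae Universitatis Carolinae}, 26(2):415--419, 1985.

\bibitem{Ope26}
OpenAI.
The Exponential Time Hypothesis is false.
Preprint, \url{https://github.com/openai/math}, October 2026.

\bibitem{OY91}
M.~H. Overmars and C.-K. Yap.
New upper bounds in Klee's measure problem.
\emph{SIAM Journal on Computing}, 20(6):1034--1045, 1991.

\end{thebibliography}

\end{document}
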